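\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathrm I}

\title{The sharp threshold for global well-posedness of a non-linear mixed hyperbolic SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
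We study the equation $\partial_1\cdots\partial_d u=\sigma(u)\xi+g(u)\,\partial_1\cdots\partial_d Z$, where $\xi$ is white noise and $Z$ has rectangular H\"older exponents $\beta_i>1/2$. Bellingeri and Kern solved it for a linear Young term and left the non-linear case open. We prove local well-posedness in every dimension. For Lipschitz $\sigma$ and smooth bounded $g$, we show that solutions are global if $\sum_i(1-\beta_i)\le1$, which covers the whole Young regime in the plane, and that they can blow up otherwise. For $g$ of linear growth the threshold moves to $\sum_i(1-\beta_i)/\beta_i=1$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Mixed hyperbolic SPDEs with a generic non-linearity}

The stochastic sewing lemma \cite{Le} has led to a general theory of differential equations driven by both a Brownian motion and an irregular deterministic path \cite{FHL}. To carry this programme over to several parameters, Bellingeri and Kern \cite{BK} proved a stochastic reconstruction theorem on rectangular increments and applied it to the Goursat problem
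\begin{equation}\label{eq:spde}
\partial_1\cdots\partial_d u=\sigma(u)\,\xi+g(u)\,\partial_1\cdots\partial_d Z\quad\text{on } Q=[0,1]^d,
\end{equation}
with data on $\partial_0Q=\{x\in Q:\min_ix_i=0\}$. Here $\xi$ is white noise and $Z$ is a deterministic field in the rectangular H\"older space $C^\beta$. Their Theorem 1.4 gives global well-posedness for Lipschitz $\sigma$ and $\beta>1/2$ when the Young coefficient is linear, that is, of the form $f(x)u$. The first open problem in \cite[Section 1.3]{BK} is to allow a generic $g$. The obstacle is that rectangular increments of $g(u)$ contain products of increments of $u$, so estimates in $L_m$ do not close.

Several special cases are known. The case $d=1$ is treated in \cite{GN,FHL}, and the case $g=0$ goes back to Cairoli \cite{Cairoli}. For $\sigma=0$, Quer-Sardanyons and Tindel \cite{QT} solved the wave form of the equation with $d=2$ and $g\in C^3_b$, and Harang \cite{Harang} studied general $d$. We know of no earlier result with $d\ge2$, white noise and a non-linear Young term.

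We consider systems, with $u$ taking values in $\R^n$, in the integral form
\begin{equation}\label{eq:mild}
u(x)=v(x)+\int_{[0,x]}\sigma(u)\,dW+\int_{[0,x]}g(u)\,dZ .
\end{equation}
The Brownian sheet $W$ and the field $Z$ are vector-valued. The first integral is a Walsh integral and the second is a Young integral. Throughout, $\beta\in(1/2,1]^d$, $Z\in C^\beta$ is deterministic, and $v$ is an adapted field with paths in $C^\gamma$, where $1-\beta_i<\gamma_i<1/2$. This includes the deterministic boundary terms of \cite{BK}. Cubes of other sizes are covered by scaling. Our first result needs no growth condition; see Theorem \ref{thm:max} for the precise form.

\begin{theorem}\label{thm:local}
If $\sigma$ is locally Lipschitz and $g$ is of class $C^{d+1}$, then \eqref{eq:mild} has a unique maximal solution. Its domain $\cD$ is a random neighbourhood of $\partial_0Q$ in $Q$.
\end{theorem}

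We call the solution \emph{global} if $\cD=Q$ almost surely. One might expect this to hold for all $\beta>1/2$ when $g$ is smooth and bounded, as it does for $d=1$. Our main result shows that this is true for $d=2$ and false for $d\ge3$, and it gives the exact range. Set
\[
\rho=\sum_{i=1}^d(1-\beta_i),\qquad \rho_*=\sum_{i=1}^d\frac{1-\beta_i}{\beta_i}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\rho\le1$, let $\sigma$ be Lipschitz and let $g\in C_b^{d+1}$. Then the solution is global. If $\rho<1$ and $\|v\|_\gamma$ has finite moments of all orders, then so does $\|u\|_\gamma$.
\item[(ii)] Let $\rho>1$ and consider the scalar equation. For every bounded Lipschitz $\sigma$ and every $\varepsilon>0$, there are a smooth periodic $g$, a field $Z\in C^\beta$ and polynomial boundary data such that, with probability at least $1-\varepsilon$,
\[
u(x)\to+\infty\quad\text{as}\quad x_1+\dots+x_d\uparrow d-\tfrac12 .
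\]
\end{enumerate}
\end{theorem}

When all the $\beta_i$ are equal, the condition $\rho\le1$ reads $\beta_i\ge1-1/d$. The boundedness of $g$ in (i) cannot be dropped, even in the plane, because linear growth has its own threshold.

\begin{theorem}\label{thm:lin}
\begin{enumerate}
\item[(i)] Let $\sigma$ be Lipschitz and let $\nabla g\in C_b^d$. If $\rho_*<1$, or if $g$ is affine, then the solution is global.
\item[(ii)] If $\rho_*>1$, there is a system with $\sigma=0$, constant $v$, $\nabla g\in C_b^\infty$ and $Z\in C^\beta$ whose solution is not global.
\end{enumerate}
\end{theorem}

\begin{remark}
The affine case of Theorem \ref{thm:lin} is essentially that of \cite{BK}. Theorems \ref{thm:local} and \ref{thm:main}(i) also cover a coefficient $f(x)g(u)$ with $f$ bounded, adapted and with paths in $C^\gamma$: add $f$ to $u$ as a component with zero coefficients, and cut off the new non-linearity outside the range of $f$. For $\rho<1$ and deterministic $v$, the moment bounds and \eqref{eq:young}, \eqref{eq:bdg} below place $u-v$ in the space $C^{1/2,\,\beta-1/2}L_m$ of \cite{BK} for every finite $m$.
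\end{remark}

\begin{remark}
One-parameter examples of explosion \cite{Davie,Lejay} use unbounded coefficients, whereas in Theorem \ref{thm:main}(ii) every derivative of $g$ is bounded, as is $g$. Heuristically, if $g(u)$ oscillates at frequency $\lambda$ in each direction, resonance with $Z$ produces a source of size $\lambda^\rho$, which in turn makes $g(u)$ oscillate at frequency $\lambda^\rho$. The introduction of the arXiv version of \cite{Harang} announces well-posedness on the whole cube for all $d$ and $\beta>1/2$. By Theorem \ref{thm:main}(ii) with $\sigma=0$, such a statement can hold only locally when $\rho>1$.
\end{remark}

\begin{remark}
The main difficulty in Theorem \ref{thm:main}(i) is that $\sigma$ may be unbounded. Where $u$ has size $K$, the noise makes $g(u)$ oscillate at frequency $K^2$, so a pathwise argument reaches only $\rho<1/2$. We show that on cells of side $1/K$ the noise is a sum of independent one-parameter Brownian motions up to an error of order one, and that these do not resonate with $Z$, whatever their variances. The proof of the second fact adapts the martingale decomposition behind stochastic sewing and reconstruction \cite{Le,BHK,BK}. We combine it with the averaged fields and non-linear Young integrals of Catellier and Gubinelli \cite{CG}; see \cite{GH} for multiplicative versions and \cite{BHR} for the plane. Sewing bounds that are uniform in the speed of a fast process appear in \cite{HL}.
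\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the basic estimates on Young and Walsh integrals. Section \ref{sec:local} constructs the maximal solution. Section \ref{sec:uniform} proves the estimate that is uniform in the strength of the noise, and Section \ref{sec:global} deduces the global results. The two examples of blow-up are in Section \ref{sec:blowup}.

\subsection{Open extensions}
We do not decide the endpoint $\rho_*=1$ of Theorem \ref{thm:lin}, nor whether its part (ii) has a scalar example. At the endpoint $\rho=1$ we prove global existence but no moment bounds.

We also leave open the second problem of \cite{BK}, the case $\beta\le1/2$. It requires an enhancement of $Z$ as soon as one exponent is at most $1/2$, as the classical L\'evy area example shows. Take
\[
(Z^1+\mathrm iZ^2)(x)=k^{-1/2}\sum_{j=1}^k2^{-j/2}\big(e^{2\pi\mathrm i2^jx_1}-1\big)\,x_2\cdots x_d .
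\]
If $\beta_1\le1/2$, then $Z\to0$ in $C^\beta$ as $k\to\infty$. However, the system $u^1=Z^1$, $u^2=\int u^1dZ^2$ gives $u^2(1,\dots,1)=2^{1-d}\pi$ for every $k$.

\subsection*{Notation}
We write $[d]=\{1,\dots,d\}$ and $\one=(1,\dots,1)$. Inequalities and minima of vectors are taken coordinatewise. The point $\pi^\theta_yx$ is obtained from $x$ by replacing $x_i$ with $y_i$ for $i\in\theta\subset[d]$. We put $h^\alpha_\theta=\prod_{i\in\theta}h_i^{\alpha_i}$ and $h^\alpha=h^\alpha_{[d]}$. For a box $B=B_1\times\dots\times B_d$, we put $|B|^\alpha=\prod_i|B_i|^{\alpha_i}$ and denote its volume by $|B|$. We set $Q_t=[0,t]\times[0,1]^{d-1}$. A set $D\subset Q$ is a \emph{lower set} if $x\in D$ implies $[0,x]\subset D$. Indicators are written $\ind$.

We fix exponents $\alpha,\nu$ with
\[
1-\beta_i<\alpha_i<\gamma_i,\qquad 1-\alpha_i<\nu_i<\beta_i ,
\]
and put $\alpha_*=\min_i\alpha_i$. Note that $\alpha_i<1/2<\nu_i$.

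\section{Preliminaries}\label{sec:prelim}
The results of this section are standard. We include short proofs because we use their precise form.

\subsection{Rectangular increments}
For $x\le y$ and $\theta\subset[d]$, let
\[
\square^\theta_{x,y}w=\sum_{\eta\subset\theta}(-1)^{\#(\theta\setminus\eta)}w(\pi^\eta_yx),\qquad w([x,y])=\square^{[d]}_{x,y}w .
\]
On a box $B$, the space $C^\alpha(B)$ is defined by
\[
[w]_{\alpha,\theta;B}=\sup_{x\le y\text{ in }B}\frac{|\square^\theta_{x,y}w|}{(y-x)^\alpha_\theta},\qquad \|w\|_{\alpha;B}=\max_{\theta\subset[d]}[w]_{\alpha,\theta;B}.
\]
The term $\theta=\emptyset$ is the supremum norm. We omit $B$ when $B=Q$ and write $[w]_\alpha=[w]_{\alpha,[d]}$. A norm $\|w\|$ without subscript is $\|w\|_\alpha$.

If $w$ vanishes on $\partial_0Q$, then
\begin{equation}\label{eq:box}
\square^\theta_{x,y}w=w\Big(\prod_{i\in\theta}[x_i,y_i]\times\prod_{i\notin\theta}[0,x_i]\Big),
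\end{equation}
so that $\|w\|_\alpha=[w]_\alpha$. Only the increments $Z(B)$ enter \eqref{eq:mild}, so we may assume that $Z$ vanishes on $\partial_0Q$.

The stopped field $w^x=w(\cdot\wedge x)$ satisfies $\|w^x\|=\|w\|_{\alpha;[0,x]}$. By interpolation, a uniformly convergent sequence that is bounded in $C^\gamma$ converges in $C^\alpha$. Hence $x\mapsto w^x$ is continuous into $C^\alpha$ for $w\in C^\gamma$, and likewise $x\mapsto Z^x$ is continuous into $C^\nu$. Extending $Z$ by nearest-point projection onto $Q$ and mollifying, we also obtain smooth fields $Z_k$ with
\begin{equation}\label{eq:moll}
[Z_k]_\beta\le[Z]_\beta,\qquad [Z_k-Z]_\nu\to0 .
\end{equation}

\begin{lemma}\label{lem:comp}
If $F$ is of class $C^d$ and $w\in C^\alpha$, then
\[
\|F(w)\|\lesssim\max_{k\le d}\ \sup_{|r|\le\sup|w|}|\nabla^kF(r)|\ \Big(1+\max_{\theta\ne\emptyset}[w]_{\alpha,\theta}\Big)^d .
\]
\end{lemma}
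\begin{proof}
Let $\tilde w$ be the multi-affine function on $[0,1]^\theta$ that interpolates the values $w(\pi^\eta_yx)$, $\eta\subset\theta$. Then $\square^\theta_{x,y}F(w)$ is the integral of $\partial_\theta[F(\tilde w)]$, where $\partial_\theta=\prod_{i\in\theta}\partial_i$. By the chain rule, the integrand is the sum of $\nabla^kF(\tilde w)[\partial_{\theta_1}\tilde w,\dots,\partial_{\theta_k}\tilde w]$ over the set partitions of $\theta$. Each $\partial_\eta\tilde w$ is a convex combination of $\eta$-increments of $w$, so it is bounded by $[w]_{\alpha,\eta}(y-x)^\alpha_\eta$.
\end{proof}
In particular, $C^\alpha$ is an algebra. If $g\in C^{d+1}$, the identity $g(w)-g(w')=\int_0^1\nabla g(w'+s(w-w'))\,ds\,(w-w')$ then shows that $w\mapsto g(w)$ is Lipschitz on bounded subsets of $C^\alpha$.

\subsection{Young integrals}
The next lemma is Young's point-removal argument applied in each direction; compare \cite{QT,Harang,BHR}.

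\begin{lemma}\label{lem:sew}
Let $\Phi(B,y)$ be additive in the box $B\subset Q$, with $\|\Phi(B,\cdot)\|\le\Gamma|B|^\nu$. Then the Riemann sums $\sum_{B'}\Phi(B',\min B')$ over grid partitions of a box $B$ are bounded by $C\Gamma|B|^\nu$, and they converge as the mesh tends to zero.
\end{lemma}
\begin{proof}
First let $d=1$. Among $k+1$ intervals partitioning $B$, two adjacent ones $[s,t]$ and $[t,t']$ satisfy $t'-s\le2|B|/k$. Merging them changes the sum by $\Phi([t,t'],t)-\Phi([t,t'],s)$. By iteration, the Riemann sum equals $\Phi(B,\min B)$ plus differences of this form with $\sum(t'-s)^{\alpha+\nu}\lesssim|B|^{\alpha+\nu}$.

This expansion depends only on the partition, so for general $d$ we can apply it in each direction in turn. Every resulting term is a rectangular increment of some $\Phi(B',\cdot)$, and its bound factorises over the directions. This proves the estimate. Applying the expansion inside each interval of a partition shows that a refinement in direction $i$ changes the sum by $O(\mathrm{mesh}^{\alpha_i+\nu_i-1})$. Hence the sums are Cauchy.
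\end{proof}
The choice $\Phi(B,y)=f(y)Z(B)$ defines the Young integral, and
\begin{equation}\label{eq:young}
\Big|\int_Bf\,dZ\Big|\lesssim\|f\|_{\alpha;B}\,[Z]_\nu|B|^\nu .
\end{equation}
The same bound holds with $\beta$ in place of $\nu$. If $Z$ has a bounded density $\partial_1\cdots\partial_dZ$, the Young integral is a Lebesgue integral.

\subsection{Walsh integrals}
Let $\cF_x$ be the completion of $\mathcal G\vee\sigma(W(y):y\le x)$, where $\mathcal G$ is a $\sigma$-algebra independent of $W$.

\begin{lemma}\label{lem:kolm}
Let $X$ be a continuous random field with values in a separable Banach space, such that $\|X(B)\|_{L_m}\le|B|^\mu$ for all boxes $B$. If $0<\mu'_i<\mu_i-1/m$ for all $i$, then $\|[X]_{\mu'}\|_{L_m}\le C(m,\mu,\mu')$.
\end{lemma}
\begin{proof}
For $k\in\mathbb N^d$, let $X_k$ be the maximum of $|X(B)|$ over the dyadic boxes with sides $2^{-k_i}$. Then $\|X_k\|_{L_m}\le\prod_i2^{-k_i(\mu_i-1/m)}$. Up to endpoints, an interval is a disjoint union of dyadic intervals with at most two in each generation. Therefore $[X]_{\mu'}\le2^d\sum_k2^{k\cdot\mu'}X_k$.
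\end{proof}

Let $H$ be progressively measurable and let $M=\int_{[0,\cdot]}H\,dW$ be the continuous version of its Walsh integral \cite{Walsh}. Viewed as an It\^o integral in the first variable, it satisfies, for $m\ge2$,
\begin{equation}\label{eq:bdg}
\|M(B)\|_{L_m}^2\lesssim\int_B\|H(y)\|_{L_m}^2\,dy .
\end{equation}
H\"older's inequality and Lemma \ref{lem:kolm} then give, for all large $m$,
\begin{equation}\label{eq:max}
\E\|M^x\|_\gamma^m\lesssim\int_{[0,x]}\E|H(y)|^m\,dy .
\end{equation}
We also use \emph{locality}. Given two integrands, almost surely, for every $x$ such that they agree on $[0,x]$, their integrals agree on $[0,x]$. For rational $x$ this is the usual locality of It\^o integrals, and the general case follows by continuity.

\section{The maximal solution}\label{sec:local}
In this section $\sigma$ is locally Lipschitz and $g\in C^{d+1}$. We first solve the Young part path by path, and then treat the Walsh part as a path-dependent equation.

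\subsection{The deterministic equation}
Let $\cU$ be the set of $(w,Z)\in C^\alpha\times C^\nu$ for which $u=w+\int_{[0,\cdot]}g(u)\,dZ$ has a solution in $C^\alpha$.

\begin{lemma}\label{lem:stab}
For $(w,Z)\in\cU$, the solution $\cS(w,Z)$ is unique. Moreover, for every $R$ there are $\delta_R,C_R>0$ with the following property. If $\|\cS(w,Z)\|+[Z]_\nu\le R$ and $\delta:=\|w-w'\|+[Z-Z']_\nu\le\delta_R$, then $(w',Z')\in\cU$ and $\|\cS(w,Z)-\cS(w',Z')\|\le C_R\delta$.
\end{lemma}
\begin{proof}
Let $u$ be a solution with data $(w,Z)$, and let $\delta\le1$. Then $u+y$ is a solution with data $(w',Z')$ if and only if
\[
y=p+\int_{[0,\cdot]}\big(g(u+y)-g(u)\big)\,dZ',\qquad p=w'-w+\int_{[0,\cdot]}g(u)\,d(Z'-Z).
\]
Here $\|p\|\lesssim_R\delta$. Cut $Q$ into the strips $S_j=[j/k,(j+1)/k]\times[0,1]^{d-1}$. By \eqref{eq:young}, the operator $f\mapsto\int_{[0,\cdot]\cap S_j}f\,dZ'$ has norm $O(k^{\alpha_1-\nu_1}[Z']_\nu)$ on $C^\alpha(S_j)$. We can therefore choose $k=k(R)$ such that
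\[
T_jy=\int_{[0,\cdot]\cap S_j}\big(g(u+y)-g(u)\big)\,dZ'
\]
is $1/2$-Lipschitz on the unit ball of $C^\alpha(S_j)$. Note that $T_j0=0$.

On $S_j$ the equation reads $y=p_j+T_jy$, where $p_j(x)=p(x)+(y-p)(j/k,x_2,\dots,x_d)$. If $\|p_j\|_{\alpha;S_j}\le1/2$, it has a solution with $\|y\|_{\alpha;S_j}\le2\|p_j\|_{\alpha;S_j}$. By induction $\|p_j\|_{\alpha;S_j}\le4^j\|p\|$, provided that $4^k\|p\|\le1/2$. Since $\|y\|\le\sum_j\|y\|_{\alpha;S_j}$, existence and the Lipschitz bound follow.

For uniqueness, take $p=0$ and repeat the argument on a ball containing the difference of two solutions. The difference vanishes on each strip in turn.
\end{proof}

\subsection{Existence and uniqueness}
\begin{definition}
A \emph{local solution} of \eqref{eq:mild} is a pair $(\cD,u)$ with the following properties. The set $\cD\subset Q$ is a random, relatively open lower set, and $\ind_\cD$ and $u\ind_\cD$ are progressively measurable. For $x\in\cD$ we have $u\in C^\alpha([0,x])$. For every $R$, almost surely, \eqref{eq:mild} holds at all $x\in\cD$ with $\|u^x\|\le R$, the Walsh integrand being $\sigma(u(y))\,\ind\{y\in\cD,\|u^y\|\le R\}$.
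\end{definition}
By \eqref{eq:young} and \eqref{eq:max}, a local solution belongs to $C^\gamma([0,x])$ for all $x\in\cD$. In particular, $x\mapsto\|u^x\|$ is continuous on $\cD$.

\begin{theorem}\label{thm:max}
There is a local solution $(\cD,u)$ such that every local solution is almost surely a restriction of it. Almost surely $\partial_0Q\subset\cD$, and
\begin{equation}\label{eq:crit}
x_k\in\cD,\quad x_k\to x\notin\cD\qquad\Longrightarrow\qquad\|u^{x_k}\|\to\infty .
\end{equation}
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Let $(\cD,u)$ and $(\cD',u')$ be local solutions. Let $e(y)$ be the indicator of the event that $y\in\cD\cap\cD'$ and $\|u^y\|,\|u'^y\|\le R$. By Lemma \ref{lem:stab}, $\cS(\cdot,Z^x)$ is Lipschitz on the set of data whose solutions have norm at most $R$; for data that are far apart this is trivial. By locality,
\[
e(x)\|(u-u')^x\|\lesssim_R\Big\|\Big(\int_{[0,\cdot]}e\,(\sigma(u)-\sigma(u'))\,dW\Big)^x\Big\| .
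\]
By \eqref{eq:max}, the bounded function $\phi(x)=\E[e(x)|u(x)-u'(x)|^m]$ satisfies $\phi(x)\lesssim_R\int_{[0,x]}\phi$ for large $m$. Hence $\phi=0$, and $u=u'$ on $\cD\cap\cD'$.

\emph{Existence.} Let $\mathcal E$ be the closure of $C^\gamma$ in $C^\alpha$, which is separable. For $w\in\mathcal E$, put $N(x,w)=\|\cS(w^x,Z^x)\|$ if $(w^x,Z^x)\in\cU$, and $N(x,w)=\infty$ otherwise. Solving the equation with data $(w^x,Z^x)$ amounts to solving it on $[0,x]$, so $N$ is non-decreasing in $x$. Since $\delta_R$ in Lemma \ref{lem:stab} depends only on $R$, the map $N\colon Q\times\mathcal E\to[0,\infty]$ is continuous.

Let $\chi_R$ be a Lipschitz function equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty]$, and set
\[
\Phi_R(x,w)=\chi_R(N(x,w))\,\sigma\big(\cS(w^x,Z^x)(x)\big).
\]
This function is bounded and continuous, and Lemma \ref{lem:stab} gives $|\Phi_R(x,w)-\Phi_R(x,w')|\lesssim_R\|(w-w')^x\|$. By \eqref{eq:max}, Picard iteration converges in $L_m(\Omega;\mathcal E)$ to an adapted solution of
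\[
M_R=\int_{[0,\cdot]}\Phi_R(y,v+M_R)\,dW(y).
\]
Therefore $\cD_R=\{x:N(x,v+M_R)<R\}$ and $u_R(x)=\cS((v+M_R)^x,Z^x)(x)$ form a local solution. By uniqueness, these solutions glue to a local solution on $\cD=\bigcup_{R\in\mathbb N}\cD_R$. If $x\in\partial_0Q$, then $Z^x$ and $M_R^x$ vanish, so $x\in\cD_R$ for $R>\|v\|$.

\emph{Maximality.} Let $(\cD',u')$ be any local solution, and let $x\in\cD'$ with $\|u'^x\|<R$. The continuous function $s\mapsto N(sx,v+M_R)$ on $[0,1]$ starts at $|v(0)|<R$. As long as it is below $R$, it equals $\|u'^{sx}\|\le\|u'^x\|$ by uniqueness. It therefore never reaches $R$, so $x\in\cD_R$. This proves $\cD'\subset\cD$.

Finally, suppose that $x_k\to x$ in $Q$, with $x_k\in\cD$ and $\|u^{x_k}\|\le R-1$. The same argument gives $N(x_k,v+M_R)\le R-1$, so $x\in\cD_R$ by continuity. This proves \eqref{eq:crit}.
\end{proof}

\section{A reconstruction estimate uniform in the noise}\label{sec:uniform}
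We now estimate the product of $g(u)$ with $\partial_1\cdots\partial_dZ$ when $u$ has a large martingale part.

\subsection{Additive Brownian motions}
Let $\mathsf B^1,\dots,\mathsf B^d$ be independent standard Brownian motions in $\R^n$. For deterministic $b\in\R^n$ and $\Gamma_i\in\R^{n\times n}$, set
\begin{equation}\label{eq:G}
G(y)=b+\sum_{i=1}^d\Gamma_i\mathsf B^i(y_i).
\end{equation}
No constant in this subsection depends on $b$ or on the $\Gamma_i$, which may be degenerate.

\begin{lemma}\label{lem:gauss}
Let $Z$ be smooth with $[Z]_\beta\le1$, and let $\phi$ be bounded and continuous. For every box $B$ and $2\le m<\infty$,
\[
\Big\|\int_B\phi(G)\,dZ\Big\|_{L_m}\lesssim\sup|\phi|\;|B|^\beta .
\]
\end{lemma}
\begin{proof}
Conditioning on $G(\min B)$ and rescaling change only $b$ and the $\Gamma_i$. So we may assume that $B=Q$ and $\sup|\phi|\le1$. Let $\E^i_t$ be the conditional expectation that integrates out the increments of $\mathsf B^i$ after time $t$. These operators commute. For a box $J=[x,x+\ell]$, put $\E_J=\prod_i\E^i_{x_i}$ and $X_J=\int_J\E_J\phi(G(y))\,dZ(y)$.

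\emph{Step 1: $|X_J|\lesssim|J|^\beta$ almost surely.} We have $\E_J\phi(G(x+s))=\psi(s)$, where
\[
\psi(s)=\int\phi\Big(G(x)+\sum_i\Gamma_iz_i\Big)\prod_ip_{s_i}(z_i)\,dz_i
\]
and $p_t$ is the standard heat kernel on $\R^n$. Since $\|\partial_tp_t\|_{L^1}\le n/t$, we get $|\partial_\theta\psi(s)|\le\prod_{i\in\theta}(n/s_i)$. Integration by parts in each variable gives
\[
X_J=\sum_{\theta\subset[d]}(-1)^{\#\theta}\int_{\prod_{i\in\theta}[0,\ell_i]}\partial_\theta\psi(\pi^\theta_s\ell)\;Z\big([x,x+\pi^\theta_s\ell]\big)\prod_{i\in\theta}ds_i .
\]
Hence $|X_J|\le\prod_i(1+n/\beta_i)\,\ell_i^{\beta_i}$.

\emph{Step 2: martingale decomposition.} For a dyadic interval $I$ with parent $\hat I$, let $D^i_I=\E^i_{\min I}-\E^i_{\min\hat I}$, and let $D^i_{[0,1]}=\E^i_0$. For a dyadic box $J$, let $D_J=\prod_iD^i_{J_i}$, so that $D_J=D_J\E_J$. Let $\mathcal J_k$ be the set of dyadic boxes with sides $2^{-k_i}$. Telescoping in each direction gives
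\[
\sum_{k\le l\one}\ \sum_{J\in\mathcal J_k}D_JX_J=\sum_{J\in\mathcal J_{l\one}}X_J .
\]
As $l\to\infty$, the right-hand side converges in $L_m$ to $\int_Q\phi(G)\,dZ$, because $\phi$ is bounded and continuous.

Fix $k$. If $I$ is the left half of its parent, then $D^i_I=0$. The other $D^i_I$ of generation $k_i\ge1$ are martingale differences over disjoint time intervals. We apply the Burkholder and Minkowski inequalities in each direction in turn, and then Step 1:
\[
\Big\|\sum_{J\in\mathcal J_k}D_JX_J\Big\|_{L_m}\lesssim\Big(\sum_{J\in\mathcal J_k}\|X_J\|_{L_m}^2\Big)^{1/2}\lesssim\prod_i2^{-k_i(\beta_i-1/2)} .
\]
This is summable over $k$, since $\beta_i>1/2$.
\end{proof}

Next we allow an arbitrary H\"older perturbation of $G$. Fix $\epsilon>0$ so small that
\[
\kappa:=\epsilon+\max_i\frac{1-\nu_i}{\alpha_i}<1 .
\]

\begin{proposition}\label{prop:avg}
Let $[Z]_\beta\le1$ and $\|g\|_{C_b^{d+1}}\le1$. There is a Borel function $\Xi\colon C(Q;\R^n)\to[0,\infty]$ with the following two properties. First, $\|\Xi(G)\|_{L_m}\lesssim_m1$ for every $G$ as in \eqref{eq:G}. Second, if $X\in C^\alpha$, $w\in C^\alpha([0,x])$ and $w(0)=0$, then for every box $B\subset[0,x]$,
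\[
\Big|\int_Bg(X+w)\,dZ\Big|\le\Xi(X)\,|B|^\nu\prod_i(1+\langle w\rangle_i)^\kappa,\qquad\langle w\rangle_i=\max_{\theta\ni i}\,[w]_{\alpha,\theta;[0,x]} .
\]
\end{proposition}
\begin{proof}
Take $Z_k$ as in \eqref{eq:moll}, and set
\[
A_k(B,r)=\int_Bg(X+r)\,dZ_k,\qquad\Xi_k(X)=\max_{j\le d}\ \sup_{B,\,r\in\R^n}\frac{|\nabla_r^jA_k(B,r)|}{|B|^\nu(1+|r|)^\epsilon}.
\]
For $m>n/\epsilon$, consider the weighted Sobolev norm given by
\[
|F|_*^m=\sum_{j\le d+1}\int_{\R^n}|\nabla^jF(r)|^m(1+|r|)^{-m\epsilon}\,dr .
\]
Sobolev embedding on unit balls gives $|\nabla^jF(r)|\lesssim(1+|r|)^\epsilon|F|_*$ for $j\le d$. When $X=G$, Lemma \ref{lem:gauss} and Fubini's theorem give $\||A_k(B,\cdot)|_*\|_{L_m}\lesssim|B|^\beta$. Lemma \ref{lem:kolm} then yields $\|\Xi_k(G)\|_{L_m}\lesssim1$ for all large $m$, uniformly in $k$.

Now fix $X$, $w$ and $B$. Cut each $B_i$ into $N_i=\lceil(1+\langle w\rangle_i)^{1/\alpha_i}\rceil$ equal parts, and let $B'$ be one of the resulting boxes. After rescaling $B'$ to $Q$, all the seminorms of $w$ with $\theta\ne\emptyset$ are at most $1$. Apply Lemmas \ref{lem:comp} and \ref{lem:sew} to the rescaled version of $\Phi(B'',y)=A_k(B'',w(y))$. Since $Z_k$ is smooth, the Riemann sums converge to $\int_{B'}g(X+w)\,dZ_k$. Hence
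\[
\Big|\int_{B'}g(X+w)\,dZ_k\Big|\lesssim\Xi_k(X)\,(1+\sup|w|)^\epsilon\,|B'|^\nu .
\]
We have $\sum_{B'}|B'|^\nu=|B|^\nu\prod_iN_i^{1-\nu_i}$ and $1+\sup|w|\le\prod_i(1+\langle w\rangle_i)$. Summing over $B'$ gives the claimed bound with $Z_k$ and $C\Xi_k$ in place of $Z$ and $\Xi$. The integrals converge as $k\to\infty$, by \eqref{eq:young} and \eqref{eq:moll}. We take $\Xi=C\liminf_k\Xi_k$ and conclude with Fatou's lemma.
\end{proof}

\subsection{Freezing the diffusion coefficient}
We transfer Proposition \ref{prop:avg} to Walsh integrals of size $K$ on cells of side at most $1/K$.

\begin{proposition}\label{prop:cell}
Let $K\ge1$, and let $H$ be progressively measurable with $\sup_y\|H(y)\|_{L_m}\le c_mK$ for all $m$. Put $M=\int_{[0,\cdot]}H\,dW$. Let $\sigma$ be $L$-Lipschitz and $\|g\|_{C_b^{d+1}}\le1$. Let $\Delta=[a,a+h]\subset Q$ with $0<h_i\le1/K$, and let $b$ be an $\cF_a$-measurable vector.

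There is a random variable $\Xi_\Delta\ge1$, whose moments are bounded in terms of $(c_m)$, $L$, the exponents and the dimensions only, such that almost surely the following holds. Suppose that $x\in\Delta$, $V\in C^\alpha([0,x])$ and $u=M+V$ satisfy $u(a)=b$, $H=\sigma(u)$ on $[0,x]$, and
\begin{equation}\label{eq:Vcond}
|V(y)-V(\pi^i_ay)|\le2h_i^{-1/2}\qquad\text{for all $i$ and all $y\le x$ with }y_i\ge a_i .
\end{equation}
Then, with $V_i=\max_{\theta\ni i}h^\alpha_\theta[V]_{\alpha,\theta;[a,x]}$, every box $B\subset[a,x]$ satisfies
\[
\Big|\int_Bg(u)\,dZ\Big|\le\Xi_\Delta\,[Z]_\beta\,h^{\beta-\nu}|B|^\nu\prod_i(1+V_i)^\kappa .
\]
\end{proposition}
\begin{proof}
For $y\in\Delta$, let $B^\theta(y)=\prod_{i\in\theta}[a_i,y_i]\times\prod_{i\notin\theta}[0,a_i]$, so that $M(y)-M(a)=\sum_{\theta\ne\emptyset}M(B^\theta(y))$. For $z\in Q$ with $z_i\in\Delta_i$, define
\[
H_i(z)=\big(H(z)-H(\pi^i_az)\big)\,\ind\Big\{|H(z)-H(\pi_a^iz)|\le L|M(z)-M(\pi^i_az)|+2Lh_i^{-1/2}\Big\}.
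\]
For $y\in\Delta$, set
\begin{align*}
G(y)&=b+\sum_i\int_{B^{\{i\}}(y)}H(\pi^i_az)\,dW(z),\\
\tilde M(y)&=\sum_i\int_{B^{\{i\}}(y)}H_i\,dW+\sum_{\#\theta\ge2}M(B^\theta(y)).
\end{align*}
Under the hypotheses on $x$ and $V$, the indicator in $H_i$ equals $1$ for $z\le x$. By locality,
\begin{equation}\label{eq:decomp}
u=G+\tilde M+V-V(a)\qquad\text{on }[a,x].
\end{equation}
Rescale $\Delta$ to $Q$ by $y=a+(h_is_i)_i$, and mark rescaled fields with a prime.

The integrands in $G$ are $\cF_a$-measurable, and the $i$-th one does not depend on $z_i$. The boxes $B^{\{i\}}(a+h)$, $i\in[d]$, and $[0,a]$ have pairwise disjoint interiors. Conditionally on $\cF_a$, the field $G'$ therefore has the law of a field \eqref{eq:G}.

By \eqref{eq:bdg}, $\|H_i(z)\|_{L_m}\lesssim Kh_i^{1/2}+h_i^{-1/2}\lesssim h_i^{-1/2}$. Also $K\prod_{i\in\theta}h_i^{1/2}\le1$ when $\#\theta\ge2$. Consider the term of $\tilde M'$ indexed by $\theta$, including the singletons. It depends only on $(s_i)_{i\in\theta}$ and vanishes when one of these variables is zero. By \eqref{eq:bdg} and the two bounds just given, its $\theta$-increments have $L_m$ norm $O(\prod_{i\in\theta}|s_i-\bar s_i|^{1/2})$. Lemma \ref{lem:kolm} shows that all moments of $\|\tilde M'\|$ are bounded.

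Finally, $[Z']_\beta\le h^\beta[Z]_\beta$. Apply Proposition \ref{prop:avg} to $Z'/(h^\beta[Z]_\beta)$, with $X=G'$ and $w=\tilde M'+V'-V(a)$. Since $1+\langle w\rangle_i\le(1+\|\tilde M'\|)(1+V_i)$, the claim follows from \eqref{eq:decomp} with $\Xi_\Delta=1+\Xi(G')(1+\|\tilde M'\|)^d$.
\end{proof}

\section{Global existence}\label{sec:global}
Let $\sigma$ be $L$-Lipschitz with $|\sigma(0)|\le L$. Let $(\cD,u)$ be the maximal solution, and put $Y=\int_{[0,\cdot]}g(u)\,dZ$ and $V=v+Y$ on $\cD$. Constants may depend on $L$, $g$, the exponents and the dimensions. They do not depend on $Z$, $v$, $\mathcal G$ or the parameter $K$ below. We say that a family of random variables has \emph{uniform moments} if each of its $L_m$ norms is bounded by such a constant.

\subsection{Localisation and restarting}
For $K\ge2$, set $R=4K^{d+1}$ and
\[
e(y)=\ind\Big\{y\in\cD,\ \|u^y\|\le R,\ \sup_{[0,y]}|V|\le2K\Big\},\qquad H=e\,\sigma(u),\qquad M=\int_{[0,\cdot]}H\,dW .
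\]
The field $H$ is bounded and progressively measurable. By locality, $u=M+V$ wherever $e=1$, so $|H|\le L(1+2K+|M|)$. By \eqref{eq:bdg} and Gronwall's lemma, $H(y)/K$ has uniform moments. By \eqref{eq:max}, so does $\|M\|/K$. The event $\Omega_K=\{\|v\|\le K^{\alpha_*},\ \|M\|\le K^2\}$ therefore satisfies
\begin{equation}\label{eq:OmegaK}
\bP(\Omega_K^c)\le\bP(\|v\|>K^{\alpha_*})+C_mK^{-m}.
\end{equation}

\begin{lemma}\label{lem:boot}
Fix an outcome in $\Omega_K$. Let $\fb$ be a continuous function on $\{t:Q_t\subset\cD\}$ with $\fb(0)=0$. Suppose that:
\begin{enumerate}
\item[(a)] if $\fb(t)\le1$, then $\sup_{Q_t}|Y|\le K$ and $\|Y\|_{\alpha;Q_t}\le K^{d+1}$;
\item[(b)] if $\fb(t)\le1$ and $e=1$ on $Q_t$, then $\fb(t)\le1/2$.
\end{enumerate}
Then $\cD=Q$ and $\|u\|\le R$.
\end{lemma}
\begin{proof}
Consider the set of $t\in[0,1]$ such that $Q_t\subset\cD$, $\|u\|_{\alpha;Q_t}\le R$ and $\fb(t)\le1$. It contains $0$, and it is closed by \eqref{eq:crit}. For $t$ in this set, (a) gives $e=1$ on $Q_t$, and then $\|u\|_{\alpha;Q_t}\le3K^{d+1}<R$. By (b), $\fb(t)\le1/2$. Hence the set is also open.
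\end{proof}

The next lemma reduces global existence to a bound for small $Z$.

\begin{lemma}\label{lem:restart}
Fix $g$, $\beta$ and $L$. Suppose that $\bP(\cD\ne Q)\le C[Z]_\beta^2$ for all admissible $\sigma$, $Z$, $v$ and $\mathcal G$. Then $\bP(\cD\ne Q)=0$.
\end{lemma}
\begin{proof}
Fix an integer $k\ge1$ and let $E_j=\{Q_{j/k}\subset\cD\}$. Write $x=(x_1,x')$ and $\tau(x)=((j+x_1)/k,x')$. Consider \eqref{eq:mild} with the data
\begin{gather*}
\tilde W(x)=\sqrt k\,\big(W(\tau x)-W(j/k,x')\big),\qquad\tilde\sigma=\sigma/\sqrt k,\qquad\tilde Z=Z\circ\tau,\\
\tilde v(x)=\ind_{E_j}\big(v(\tau x)+(u-v)(j/k,x')\big),\qquad\tilde{\mathcal G}=\cF_{(j/k,1,\dots,1)} .
\end{gather*}
These are admissible, and $[\tilde Z]_\beta\le k^{-\beta_1}[Z]_\beta$. The field $u\circ\tau$ is a local solution of the new problem, with domain $\tau^{-1}(\cD)$ on $E_j$ and empty domain on $E_j^c$. Suppose that $E_j$ holds and that the new maximal solution is defined on all of $Q$. Then $u\circ\tau$ is a restriction of it, and \eqref{eq:crit} implies $E_{j+1}$. Thus $\bP(E_j\setminus E_{j+1})\le Ck^{-2\beta_1}[Z]_\beta^2$. Summing over $j$ gives $\bP(\cD\ne Q)\le Ck^{1-2\beta_1}[Z]_\beta^2$, which tends to zero as $k\to\infty$.
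\end{proof}

\subsection{Bounded non-linearities}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $K\ge2$ be an integer, and put $\delta=[Z]_\beta K^{\rho-1}$. Cut $Q$ into $K^d$ cubes $\Delta$ of side $1/K$. Let $\Xi_\Delta$ be given by Proposition \ref{prop:cell}, applied to a multiple of $g$ with $b=e(a)u(a)$ and $a=\min\Delta$. For $Q_t\subset\cD$, define
\begin{gather*}
q_\Delta=\sup_{B\subset\Delta\cap Q_t}\frac{|Y(B)|}{\prod_j(K|B_j|)^{\alpha_j}},\qquad p_i(I)=\sum_{\Delta:\,\Delta_i=I}q_\Delta,\\
\fb(t)=\max_i\Big(\frac1K\sum_Ip_i(I)^2\Big)^{1/2}.
\end{gather*}
Here $I$ runs over the $K$ intervals of the grid, and $q_\Delta=0$ if $\Delta\cap Q_t$ has empty interior. The function $\fb$ is continuous because $Y\in C^\beta(Q_t)$ and $\beta>\alpha$. By additivity, every box $B\subset Q_t$ satisfies
\begin{equation}\label{eq:add}
|Y(B)|\le\sum_\Delta q_\Delta\prod_j\big(K|B_j\cap\Delta_j|\big)^{\alpha_j}.
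\end{equation}
If $\fb(t)\le1$, then $\sum_\Delta q_\Delta\le K$ and $p_i(I)\le\sqrt K$. In particular, \eqref{eq:add} gives condition (a) of Lemma \ref{lem:boot}.

To check (b), work on $\Omega_K$ and assume that $\fb(t)\le1$ and $e=1$ on $Q_t$. Let $\Delta$ meet $Q_t$, and put $x=\max(\Delta\cap Q_t)$. From \eqref{eq:box}, \eqref{eq:add} and $\|v\|\le K^{\alpha_*}$, we obtain
\[
V_i\le1+p_i(\Delta_i),\qquad|V(y)-V(\pi^i_ay)|\le1+p_i(\Delta_i)\le2\sqrt K
\]
for $y$ as in \eqref{eq:Vcond}. So Proposition \ref{prop:cell} applies. We have $[Z]_\beta h^\beta=\delta K^{1-d}$ and $\nu>\alpha$. After multiplying $\Xi_\Delta$ by a constant, we get
\[
q_\Delta\le\delta K^{1-d}\,\Xi_\Delta\prod_j\big(1+p_j(\Delta_j)\big)^\kappa .
\]
Sum this over the $K^{d-1}$ cubes with $\Delta_i=I$. The Cauchy--Schwarz inequality and $\fb(t)\le1$ control the factors with $j\ne i$, and give
\begin{equation}\label{eq:slab}
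p_i(I)\le2^{d-1}\delta\,\xi_i(I)\,\big(1+p_i(I)\big)^\kappa,\qquad\xi_i(I)^2=K^{1-d}\sum_{\Delta:\,\Delta_i=I}\Xi_\Delta^2 .
\end{equation}
Let $r=1/(1-\kappa)$ and $\Theta=(K^{-d}\sum_\Delta\Xi_\Delta^{2r})^{1/2}$. Then $\Theta\ge1$, and $\Theta$ has uniform moments. Suppose that $2^d\delta\Theta\le1/2$. The inequality $p\le X(1+p)^\kappa$ implies $p\le\max(2X,(2X)^r)$. Since $2^d\delta\le1\le\xi_i(I)$, \eqref{eq:slab} yields $p_i(I)\le2^d\delta\,\xi_i(I)^r$. By Jensen's inequality, $\fb(t)\le2^d\delta\Theta\le1/2$, which is (b).

Lemma \ref{lem:boot}, \eqref{eq:OmegaK} and Markov's inequality now give, for every $m$,
\begin{equation}\label{eq:tail}
\bP\big(\cD\ne Q\text{ or }\|u\|>4K^{d+1}\big)\le C_m\big([Z]_\beta K^{\rho-1}\big)^m+C_mK^{-m}+\bP(\|v\|>K^{\alpha_*}).
\end{equation}
If $\rho<1$, letting $K\to\infty$ shows that the solution is global. If in addition $\|v\|$ has all moments, \eqref{eq:tail} shows that $\|u\|$ does too. The bound on $\|u\|_\gamma$ then follows from \eqref{eq:mild}, \eqref{eq:young} and \eqref{eq:max}. If $\rho=1$, letting $K\to\infty$ with $m=2$ gives the hypothesis of Lemma \ref{lem:restart}.
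\end{proof}

\subsection{Non-linearities of linear growth}
\begin{proof}[Proof of Theorem \ref{thm:lin}(i)]
Suppose first that $\rho_*<1$. Choose $\nu$ so close to $\beta$ that $\rho_\nu=\sum_i(1-\nu_i)/\nu_i<1$. Let $K=2^J$ and $\fb(t)=\|Y\|_{\nu;Q_t}/K$. This function is continuous and satisfies (a). To check (b), work on $\Omega_K$ and assume that $\fb(t)\le1$ and $e=1$ on $Q_t$.

Let $g^{(j)}$ be the mollification of $g$ at scale $2^j$ with a fixed even kernel, and put $g^{(-1)}=g$. Write
\[
g=g^{(J)}+\sum_{j=0}^Jg_j,\qquad g_j=g^{(j-1)}-g^{(j)} .
\]
Since $\nabla g\in C^d_b$, the functions $2^{-j}g_j(2^j\cdot)$ are uniformly bounded in $C_b^{d+1}$. The function $K^{-1}g^{(J)}(K\cdot)$ has uniformly bounded derivatives of orders $1$ to $d+1$, and its value at $0$ is uniformly bounded. Also $\|u\|_{\alpha;Q_t}\le2K+\|M\|$. By Lemma \ref{lem:comp} and \eqref{eq:young},
\begin{equation}\label{eq:low}
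\Big\|\int_{[0,\cdot]}g^{(J)}(u)\,dZ\Big\|_{\nu;Q_t}\lesssim[Z]_\beta\,K\,(1+\|M\|/K)^{d+1}.
\end{equation}

Fix $j$, and put $K_j=2^{-j}K$ and $h_i=1/\lceil K_j^{1/\nu_i}\rceil\le1/K_j$. Cut $Q$ into cells $\Delta$ with sides $h_i$. We apply Proposition \ref{prop:cell} to $2^{-j}H$, $2^{-j}V$, $2^{-j}\sigma(2^j\cdot)$ and $2^{-j}g_j(2^j\cdot)$, with $K_j$ in place of $K$ and $b=2^{-j}e(a)u(a)$. For $i\in\theta$,
\[
2^{-j}h_\theta^\alpha[v]_{\alpha,\theta}\le2^{-j}K_j^{-\alpha_*}K^{\alpha_*}\le1,\qquad2^{-j}h_\theta^\nu[Y]_{\nu,\theta;Q_t}\le K_jh_i^{\nu_i}\le1 .
\]
So \eqref{eq:Vcond} holds for $2^{-j}V$, and the quantities $V_i$ are at most $2$.

For any box $B$, H\"older's inequality gives $\sum_\Delta|B\cap\Delta|^\nu\le h^{\nu-\one}|B|^\nu\lesssim K_j^{\rho_\nu}|B|^\nu$. Summing over the cells, we find
\[
\Big\|\int_{[0,\cdot]}g_j(u)\,dZ\Big\|_{\nu;Q_t}\lesssim[Z]_\beta\,K\,K_j^{\rho_\nu-1}\,\Theta_j,\qquad\Theta_j=h^{\beta-\nu}\max_\Delta\Xi_\Delta .
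\]
The $\Theta_j$ have uniform moments, because $\E\Theta_j^m\lesssim\prod_ih_i^{m(\beta_i-\nu_i)-1}\le1$ for large $m$. Moreover, $\sum_jK_j^{\rho_\nu-1}\lesssim1$. Together with \eqref{eq:low}, this gives $\fb(t)\le[Z]_\beta\Theta$, where $\Theta$ has uniform moments and does not depend on $t$. If $g$ is affine, all the $g_j$ vanish, and the same conclusion follows from \eqref{eq:low} for every $\beta$.

Thus (b) holds on $\Omega_K\cap\{[Z]_\beta\Theta\le1/2\}$. By Lemma \ref{lem:boot}, $\bP(\cD\ne Q)\le C[Z]_\beta^2+\bP(\Omega_K^c)$. Let $K\to\infty$ and apply Lemma \ref{lem:restart}.
\end{proof}

\section{Blow-up}\label{sec:blowup}
\subsection{A scalar equation with a periodic non-linearity}
We look for plane waves $U(x_1+\dots+x_d)$, for which the equation without noise reduces to $U^{(d)}=g(U)z^{(d)}$. The signal $z$ will accelerate $U$ while $g(U)=1$, and return to zero while $g(U)=0$.

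\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $\rho>1$, we have $d\ge3$ and $\sum_i\beta_i<d-1$. Choose $p>0$ such that
\begin{equation}\label{eq:p}
(1+1/p)\sum_i\beta_i<d-1 .
\end{equation}

\emph{Step 1: the profiles.} Let $t_*=d-1/2$ and $F(t)=(t_*-t)^{-p}$. Define $t_k$ by $F(t_k)=k$, and put $\ell_k=t_{k+1}-t_k$, which is comparable to $k^{-1-1/p}$. On $[t_k,t_{k+1}]$ we write $s=(t-t_k)/\ell_k$. There $|F^{(j)}|\lesssim k^{1-j}\ell_k^{-j}$ for $j\le d$, and in particular $F=k+s+O(1/k)$. Let $P_k$ be the Taylor polynomial of $F$ at $t_k$ of degree $d-1$. On $[t_k,t_{k+1}]$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|(P_k-F)^{(j)}|+|(P_{k+1}-F)^{(j)}|\lesssim k^{1-d}\ell_k^{-j},\qquad0\le j\le d .
\end{equation}
Let $\chi_1,\chi_2$ be smooth functions that pass from $0$ to $1$ within $[0.2,0.3]$ and $[0.7,0.8]$ respectively, and are constant elsewhere. For $k\ge k_0$, define on $[t_k,t_{k+1}]$
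\[
U=P_k+\chi_1(s)(P_{k+1}-P_k),\qquad z=\big(\chi_1(s)-\chi_2(s)\big)(P_{k+1}-P_k).
\]
Put $U=P_{k_0}$ and $z=0$ for $t\le t_{k_0}$, and $U=z=0$ for $t\ge t_*$. Both functions are smooth on $(-\infty,t_*)$. By \eqref{eq:taylor}, we can choose $k_0$ so large that $t_{k_0}>d-1$ and $|U-k-s|\le1/20$ on $[t_k,t_{k+1}]$ for all $k\ge k_0$. Thus $U(t)\to\infty$ as $t\uparrow t_*$.

Let $g_1$ be smooth and $1$-periodic, equal to $1$ on $[0.1,0.4]$ and to $0$ on $[0.6,0.9]$. We claim that
\begin{equation}\label{eq:ode}
U^{(d)}(t)=g_1(U(t)+r)\,z^{(d)}(t)\qquad\text{for all }t<t_*\text{ and }|r|\le1/20 .
\end{equation}
For $s\in[0.2,0.3]$, we have $g_1(U+r)=1$ and $z^{(d)}=U^{(d)}$. For $s\in[0.7,0.8]$, we have $g_1(U+r)=0$ and $U^{(d)}=0$. Everywhere else, $U$ and $z$ are locally polynomials of degree less than $d$. This proves \eqref{eq:ode}.

\emph{Step 2: regularity of the signal.} Put $\Sigma(x)=x_1+\dots+x_d$ and $Z=z\circ\Sigma$. Let $z_l$ be the part of $z$ carried by the intervals with $2^l\le k<2^{l+1}$, and let $\mu_l=2^{-l(1+1/p)}$. By \eqref{eq:taylor}, $|z_l^{(j)}|\lesssim2^{l(1-d)}\mu_l^{-j}$ for $j\le d$. Differentiating only in the directions where $h_i\le\mu_l$, we get
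\[
|\square^\theta_{x,x+h}(z_l\circ\Sigma)|\lesssim2^{l(1-d)}\prod_{i\in\theta}\min(1,h_i/\mu_l)\le2^{l(1-d)}\mu_l^{-\sum_i\beta_i}\,h^\beta_\theta .
\]
By \eqref{eq:p}, this is summable over $l$. Hence $Z\in C^\beta$.

\emph{Step 3: adding the noise.} For $A>0$, let $g=Ag_1(\cdot/A)$ and $v=AP_{k_0}\circ\Sigma$. The polynomial $v$ has zero mixed derivative, so it is the boundary term associated with its own values on $\partial_0Q$. Since $U\circ\Sigma=P_{k_0}\circ\Sigma$ near $\partial_0Q$,
\[
AU(\Sigma(x))=v(x)+\int_{[0,x]}AU^{(d)}(\Sigma(y))\,dy\qquad\text{when }\Sigma(x)<t_* .
\]
Picard iteration gives a solution of $M=\int_{[0,\cdot]}\sigma(AU\circ\Sigma+M)\,dW$. By \eqref{eq:ode}, the field $u=AU\circ\Sigma+M$ is a local solution of \eqref{eq:mild} on
\[
\Big\{x:\ \Sigma(x)<t_*,\ \sup_{[0,x]}|M|<A/20\Big\}.
\]
By Theorem \ref{thm:max}, it is a restriction of the maximal solution. Since $\sigma$ is bounded, \eqref{eq:max} bounds $\E\sup_Q|M|$ independently of $A$. For large $A$, the event $\{\sup_Q|M|<A/20\}$ therefore has probability at least $1-\varepsilon$. On this event, $u(x)\to+\infty$ as $\Sigma(x)\uparrow t_*$.
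\end{proof}

\subsection{A system with linear growth}
Here a large component $u^0$ creates fast oscillations in each direction, and these feed back into $u^0$.

\begin{proof}[Proof of Theorem \ref{thm:lin}(ii)]
Since $\rho_*>1$, we have $d\ge2$. Writing $\zeta^i=\partial_1\cdots\partial_dZ^i$, consider the system
\[
\partial_1\cdots\partial_du^0=\prod_{i=1}^d\sin(u^i)\;\zeta^0,\qquad\partial_1\cdots\partial_du^i=u^0\zeta^i\quad(i\in[d]),
\]
with $v=(2,0,\dots,0)$. Its non-linearity satisfies $\nabla g\in C_b^\infty$.

Choose $\varepsilon>0$ with $(1-\varepsilon)\rho_*>1$. For $k\ge1$, let $K_k=2^{k^2}$ and $a_k=1-2^{1-k}$. Let $I_k^-$ and $I_k^+$ be the left and right halves of $[a_k,a_{k+1}]$, each of length $l_k=2^{-k-1}$. Let $\lambda_{i,k}$ be the least multiple of $2\pi/l_k$ that exceeds $K_k^{(1-\varepsilon)/\beta_i}$, and put
\[
s_{i,k}(t)=\sin\big(\lambda_{i,k}(t-\min I_k^+)\big)\,\ind_{I_k^+}(t).
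\]
With $\mu=\frac1{2\pi}\int_0^{2\pi}\sin(\sin t)\sin t\,dt>0$, define $\zeta^i=\sum_k\zeta^i_k$ by
\[
\zeta^0_k=\frac{K_{k+1}-K_k}{(\mu l_k)^d}\prod_is_{i,k}(x_i),\qquad\zeta^i_k=\frac{s_{i,k}'(x_i)}{K_k\,l_k^{d-1}}\prod_{j\ne i}\ind_{I_k^-}(x_j)\quad(i\in[d]).
\]
Let $Z^i_k$ be the primitive of $\zeta^i_k$ that vanishes on $\partial_0Q$. For any interval $I$, we have $|\int_Is_{i,k}|\le2\lambda_{i,k}^{\beta_i-1}|I|^{\beta_i}$ and $|\int_Is'_{i,k}|\le2\lambda_{i,k}^{\beta_i}|I|^{\beta_i}$. Since $2^k=K_k^{o(1)}$,
\[
[Z^0_k]_\beta\le K_k^{1-(1-\varepsilon)\rho_*+o(1)},\qquad[Z^i_k]_\beta\le K_k^{-\varepsilon+o(1)} .
\]
Both bounds are summable, so $Z^i=\sum_kZ^i_k$ belongs to $C^\beta$.

For $x\ne\one$, only finitely many $\zeta^i_k$ are non-zero on $[0,x]$. On $Q\setminus\{\one\}$ we can therefore define
\[
u^i=\sum_kK_kZ^i_k\quad(i\in[d]),\qquad u^0=K_1+\int_{[0,\cdot]}\prod_i\sin(u^i)\,\zeta^0\,dy .
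\]
For $i\in[d]$, each $\zeta^i_k$ has total integral zero, so $u^i=s_{i,k}(x_i)$ on $(I_k^+)^d$. The term $\zeta^0_k$ thus contributes a total of $K_{k+1}-K_k$ to $u^0$. It follows that $u^0=K_k$ on $[a_k,a_{k+1}]^d$ outside the interior of $(I_k^+)^d$. Since $d\ge2$, this set carries $\zeta^i_k$ for every $i\in[d]$. Hence $u$ solves the system on $Q\setminus\{\one\}$, and $u^0(a_k\one)=K_k\to\infty$. By Theorem \ref{thm:max}, the maximal solution is not global.
\end{proof}

\end{document}
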